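# Topological Frustration shifts a critical exponent and suppresses local order beyond integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closing an antiferromagnetic chain into a ring with an odd number $N$ of spins makes it topologically frustrated. In the 2-cluster-Ising chain this has been argued to remove local order on both sides of a quantum phase transition, but the argument is confined to the vicinity of two classical points. We reach the transition itself. There the frustrated magnetization is exactly $\sin(\pi/2N)$ times the unfrustrated one, so its decay changes from $N^{-1/2}$ to $N^{-3/2}$. We also prove that every local order parameter is $O(1/N)$ throughout both phases. This remains true under any weak symmetric interaction, for all but countably many values of its strength, and rests on a selection rule valid in the whole gapped Néel phase. Finally, we give string order parameters that still separate the two phases when real interactions are present.

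---

Ginzburg-Landau theory describes a continuous transition through a local order parameter, whose scaling serves as a fingerprint of the critical point. Boundary conditions are normally left out of this description. Antiferromagnetic rings with an odd number of sites show that they cannot always be ignored. These Frustrated Boundary Conditions (FBC) force a kink into the chain, and the resulting topological frustration (TF) closes the gap [1]. In the XY chain the kink either reduces the magnetization to $O(1/N)$ [2] or turns it into a slowly modulated pattern [3], depending on the ground state momenta. A recent review is Ref. [4].

Marić, Torre, Franchini and Giampaolo [5] found that in the 2-cluster-Ising chain TF removes the order parameters of two adjacent phases, and concluded that it modifies the transition between them. They obtained the decay of these order parameters numerically. For general local operators they relied on a selection rule proved for states with a bounded number of kinks [6]. It is assumed there that such states describe the ground state, and that the conclusion extends from the classical points up to the transition. The order parameters at the critical point were not analyzed. The closest results for critical frustrated rings concern two-point functions in Ising and XY chains [7]. For interacting chains, the kink dispersion has been constructed rigorously near the classical point [8].

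In this work we compute the order parameters exactly at the transition, and show that TF raises their finite-size exponent by one. We then prove the selection rule without truncating the number of kinks. We use it to establish the absence of local order in both phases, also when the chain is no longer solvable. The proofs are in the Supplementary Material.

***The model:*** Let $N=2L+1\ge5$ and $\Pi^\alpha=\bigotimes_j\sigma^\alpha_j$. We call a Hamiltonian *admissible* if it is the sum of the translates of one finite-range Hermitian term that commutes with the three parities $\Pi^\alpha$. The parities anticommute for odd $N$, so all levels are at least doubly degenerate. An order parameter can therefore be evaluated at finite $N$ [2].

Each admissible $H$ has a *twisted* partner $H'$, obtained by setting $\sigma^{x,y}_{j+N}=-\sigma^{x,y}_j$ in the terms that cross the bond $(N,1)$. We call this bond the seam. Conjugation by a string of $\sigma^z$ moves it anywhere. The twist removes the frustration, so $H'$ is the natural reference system.

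The 2-cluster-Ising chain [9] is

$$H_\phi=\cos\phi\sum_j\sigma^x_j\sigma^x_{j+1}+\sin\phi\sum_jO_jO_{j+1},\qquad O_j=\sigma^y_{j-1}\sigma^x_j\sigma^y_{j+1}. \tag{1}$$

It has an Ising phase for $0<\phi<\pi/4$ and a nematic phase for $\pi/4<\phi<\pi/2$. Conjugation by $\sigma^z$ on the odd sites maps $H'_\phi$ to the ordinary ferromagnetic ring $H_{\phi+\pi}$.

The two phases are exchanged by the unitary

$$\mathcal W=\prod_j\tfrac12\left(1+\sigma^y_j+\sigma^y_{j+1}-\sigma^y_j\sigma^y_{j+1}\right),$$

which maps $\sigma^x_j\leftrightarrow O_j$ and $H_\phi\to H_{\pi/2-\phi}$. Conjugation by $\mathcal W$ preserves locality, admissibility, the parities of operators, and reality in the $\sigma^z$ basis. It is thus enough to treat $\phi\le\pi/4$.

The ground space of $H_\phi$ is spanned by two states $|\pm p\rangle$ with $\Pi^z=-1$ and by $\Pi^x|\pm p\rangle$. The momentum satisfies $e^{4ip}=-e^{\pm i\pi/N}$ [5].

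***The order parameter at the transition:*** As in Ref. [5], let

$$F_1=\langle p|\Pi^x\sigma^x_N|p\rangle,\qquad F_2=\langle -p|\Pi^x\sigma^x_N|p\rangle .$$

The largest value of $|\langle\sigma^x_j\rangle|$ in the ground space is $|F_1|+|F_2|$. We denote by $m_N$ the largest value in the ground doublet of $H'_\phi$.

**Theorem 1.** *For $0<\phi\le\pi/4$ and every odd $N$, $|F_2|=|F_1|/|\cos p|$. For $\phi<\pi/4$, up to exponentially small terms,*

$$m_N=\sqrt{1-\tan^2\phi},\qquad (-1)^LF_1=\frac{\sqrt{1-\tan^2\phi}}{N}. \tag{2}$$

*At $\phi=\pi/4$,*

$$(-1)^LF_1=m_N\sin\frac{\pi}{2N},\qquad m_N=2^{2/3}e^{6\zeta'(-1)}\sqrt{\frac\pi N}\,\big(1+O(N^{-1})\big), \tag{3}$$

*where the first identity is exact and $\zeta$ is the Riemann function.*

Since $|\cos p|\to1/\sqrt2$, the best that any frustrated ground state achieves at criticality is

$$\max|\langle\sigma^x_j\rangle|\simeq(1+\sqrt2)\,2^{-1/3}e^{6\zeta'(-1)}\left(\frac{\pi}{N}\right)^{3/2}. \tag{4}$$

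By duality the same holds for $O_j$. Changing the sign of the couplings across a single bond therefore moves the exponent of both order parameters from $1/2$ to $3/2$.

The two exact identities, for $|F_2|/|F_1|$ and for $F_1/m_N$, hold with the same proof in every $n$-cluster-Ising chain with $n$ even and $\gcd(N,n+2)=1$.

***Local Order:*** We now consider arbitrary local operators and an arbitrary admissible $H$. We make two assumptions, both on the unfrustrated partner only.

**(G)** A piecewise smooth path $H(s)$ of admissible Hamiltonians of bounded range joins $\sum_j\sigma^x_j\sigma^x_{j+1}$ to $H$. Along it, for all large $N$, the lowest doublet of $H'(s)$ lies at least $\gamma>0$ below the other levels.

**(S)** Let $y$ be any sum of uniformly quasi-local Hermitian terms, one per site, that commute with the parities. Then there is $t_0>0$ such that the gap above the lowest doublet of $H'+ty$ stays open for $0\le t\le t_0$ and all large $N$.

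Together they say that the chain lies in the interior of the gapped Néel phase. No small parameter is involved.

**Theorem 2.** *Assume (G) and (S). Let $\psi,\psi'$ be normalized ground states of $H$ with momenta $p,q$, and let $K$ be a local operator that anticommutes with one of the parities. Then*

$$|\langle\psi|K|\psi'\rangle|\le\frac{C_K}{N\,\big|\cos\frac{p-q}{2}\big|}, \tag{5}$$

*with $C_K$ independent of $N$.*

This is the bound of Ref. [6], now for the true ground states. A matrix element can stay finite only if $p-q=\pi+O(1/N)$. For the cluster chain we can establish the needed estimates directly and also control the momenta, so that no assumption is left.

**Theorem 3.** *Fix $\phi\in(0,\pi/2)$ with $\phi\ne\pi/4$, and an admissible $V$. There are $g_0>0$ and, for each large odd $N$, a finite set $\mathcal E_N\not\ni0$ with the following property. If $|g|\le g_0$ and $g\notin\mathcal E_N$, every normalized ground state of $H_\phi+gV$ satisfies*

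$$|\langle K\rangle|\le C_K/N \tag{6}$$

*for every local $K$ that anticommutes with a parity. If $K$ commutes with all parities, its expectation value is the same on all sites and in all ground states, up to $C_K/N$. The constants do not depend on $N$ or $g$.*

Hence, outside the countable set $\bigcup_N\mathcal E_N$, neither the parities nor the translations are broken by a local order. The case $g=0$ proves the claim of Ref. [5] on both open phases. A choice such as $V=\sum_j\sigma^z_j\sigma^z_{j+1}$ takes it beyond free fermions.

The rate in (6) is optimal by (2). The sets $\mathcal E_N$ are also necessary. For $V=\sum_j\sigma^y_j\sigma^y_{j+1}$ there are level crossings, spaced by $O(1/N)$ in $g$, at which a finite magnetization reappears.

***String Order:*** The strings of Ref. [5] were built from the pattern of free-fermion correlators, and the search for a geometric criterion was left open. We use the parity that both phases leave unbroken, restricted to half of the ring. With $r=2\lfloor N/4\rfloor$, set

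$$\mathcal S^x=\prod_{j=1}^r\sigma^x_j,\qquad \mathcal S^O=\prod_{j=1}^rO_j=\pm\,\sigma^y_0\sigma^y_1\,\sigma^y_r\sigma^y_{r+1}\,\mathcal S^x. \tag{7}$$

These strings differ only by the time-reversal charge of their ends. This is the criterion used for symmetry-protected phases without frustration [10], and we show that it survives TF.

**Theorem 4.** *In the setting of Theorem 3, with $g_0$ small enough and $\phi<\pi/4$, every ground state has*

$$(-1)^{r/2}\langle\mathcal S^x\rangle=\tfrac12\sqrt{1-\tan^2\phi}+O(\sqrt{|g|})+o(1), \tag{8}$$

*which is bounded away from zero. If $V$ is real in the $\sigma^z$ basis, then $\langle\mathcal S^O\rangle=O(N^{-1/4})$. For $\phi>\pi/4$ the two strings are exchanged and $\tan\phi$ becomes $\cot\phi$.*

***Conclusions:*** The effect of TF on this transition can be stated as a change of exponent: at the critical point the order parameters decay as $N^{-3/2}$ instead of $N^{-1/2}$. On either side local order is absent and string order tells the phases apart, and neither fact depends on exact solvability.

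The modified exponent is a finite-size property of the ground states. The bulk free energy is unaffected, because $H-H'$ is bounded. We have obtained the exponent only for the solvable chain and for the operators $\sigma^x_j$ and $O_j$. Our value of $g_0$ shrinks as $\phi\to\pi/4$, so the interacting critical point remains open, as does the crossover between (2) and (3).

## Supplementary Material

### A. Diagonalization of the Hamiltonian

We use the Majorana operators $A_j=(\prod_{l<j}\sigma^z_l)\sigma^x_j$ and $B_j=(\prod_{l<j}\sigma^z_l)\sigma^y_j$ [11], and write $\alpha_j=A_{j+1}$, with indices modulo $N$. Then

$$\sigma^x_j\sigma^x_{j+1}=i\alpha_jB_j,\qquad O_jO_{j+1}=i\alpha_{j-2}B_{j+2},$$

and terms crossing the seam acquire a factor $-\Pi^z$. Let $S$ be the shift $e_j\mapsto e_{j+1}$ on $\mathbb R^N$. The quadratic Hamiltonian

$$H_f=i\sum_{jk}\alpha_jM_{jk}B_k,\qquad M=\cos\phi+\sin\phi\,S^{-4},$$

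equals $H_\phi$ on the sector $\Pi^z=-1$ and $H'_\phi$ on the sector $\Pi^z=+1$. The remaining sectors are obtained by applying $\Pi^x$.

We identify a vector $\chi$ with the function $\chi(z)=\sum_j\chi_jz^j$ on the $N$-th roots of unity $z=e^{iq}$. Since $N$ is odd, $z^4\neq-1$ and $M$ is invertible. Write $M=G|M|$. The orthogonal matrix $G$ has determinant one and multiplies by

$$b(z)=\frac{1+\lambda z^{-4}}{|1+\lambda z^{-4}|},\qquad\lambda=\tan\phi .$$

The fermions $d=(G^T\alpha+iB)/2$ give

$$H_f=E'_0+\sum_q\varepsilon_q\,d_q^\dagger d_q,\qquad \varepsilon_q=2\sqrt{1+\sin2\phi\cos4q}. \tag{9}$$

The vacuum has $\Pi^z=+1$ at $\phi=0$, and hence for all $\phi$ by continuity. It is thus a ground state of $H'_\phi$, while the eigenstates of $H_\phi$ contain an odd number of fermions. The lowest are the one-particle states $|\pm p\rangle$. For $\phi<\pi/4$ we have $\varepsilon_q\ge\Delta=2(\cos\phi-\sin\phi)$, and the smallest allowed value is $\varepsilon_{\min}=\Delta+O(N^{-2})$.

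### B. The order parameters as determinants

Let $\lambda\le1$. Then $\operatorname{Re}b>0$, so every principal block $G_{II}$ is invertible and $D_I=\det G_{II}>0$. Let $P_I$ project on the coordinates in $I$, and define

$$X_I=P_I(G_{II})^{-1}P_IG .$$

This is the projection onto $\mathbb R^I$ along $G^{-1}\mathbb R^{I^c}$. Comparing ranges and kernels gives $1-X_I^T=X_{I^c}$.

In the vacuum $\langle i\alpha_jB_k\rangle=-G_{jk}$. In the one-particle state with real wave function $\chi$, the matrix $G$ is replaced by $G(1-2\chi\chi^T)$. By Wick's theorem, $\prod_{j\in I}i\alpha_jB_j$ has expectation $(-1)^{|I|}D_I$ in the vacuum and $(-1)^{|I|}D_I(1-2\chi^TX_I\chi)$ in the state $\chi$. Its one-particle block is real symmetric, because this operator and the $d_j$ are real in the $\sigma^z$ basis. The block therefore equals

$$(-1)^{|I|}D_I\,Y,\qquad Y=1-X_I-X_I^T=X_{I^c}-X_I. \tag{10}$$

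For $\Pi^x\sigma^x_N=\sigma_1^x\cdots\sigma^x_{N-1}$ we have $I=\{1,3,\dots,N-2\}$, with complement $J=\{0,2,\dots,N-1\}$. In particular $m_N=D_I$.

*a. A formula for all one-particle matrix elements.* The set $J$ is $I+1$ with the point $0$ added. Jacobi's theorem on complementary minors gives $D_J=D_I=D_{I+1}$, so $(G_{JJ}^{-1})_{00}=1$. Set $u=G_{JJ}^{-1}e_0$ and $v=(G_{JJ}^T)^{-1}e_0$. The Schur complement formula gives

$$R:=X_J-X_{I+1}=u\,v^TG .$$

The complements of $J$ and $I+1$ are $I$ and $J+1$, so $R^T=X_{J+1}-X_I$. Consequently

$$Y+SYS^{-1}=R+R^T. \tag{11}$$

The vector $bu$ is supported on $I\cup\{0\}$, with coefficient $1$ at $0$. Complex conjugation of functions sends $j\to-j$, which exchanges $I\cup\{0\}$ and $J$. Hence $\bar b\bar u$ solves the equation that defines $u$, and so equals $u$. In the same way $b\bar v=v$. It follows that $uv$ is real.

For the momentum-space kernel $Y(z,z')=N^{-1}\sum_{jk}z^jY_{jk}z'^{-k}$, eq. (11) becomes

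$$Y(z,z')=\frac{u(z)v(z')+\overline{v(z)}\;\overline{u(z')}}{N\,(1+z/z')}. \tag{12}$$

This is a Christoffel-Darboux type formula. For the XY chain, exact finite-size form factors were obtained in Ref. [12]. Eq. (12) gives $Y(z,z)=uv/N$ and $|Y(z,1/z)|=|uv|/(N|\cos q|)$, which proves the first claim of Theorem 1.

*b. Inside the phase.* For $\lambda<1$ we have $\operatorname{Re}b\ge\sqrt{1-\lambda^2}$, so the inverses of all principal blocks are uniformly bounded. The power series of $(1+\lambda z^4)^{1/2}$ and $(1+\lambda z^4)^{-1/2}$, truncated at degree $N-1$, solve the equations for $u$ and $v$ with exponentially small errors. Thus $uv=1+O(e^{-cN})$.

For $I=\{1,3,\dots,2k-1\}$ with $k\le L$, the block $G_{II}$ is, up to exponentially small terms, the $k\times k$ Toeplitz matrix of $b$ in the variable $\xi=z^2$. We use the strong Szegő theorem [13]: if $\log b=\sum_l c_l\xi^l$ is analytic near the unit circle, the determinant is $\exp(kc_0+\sum_{l\ge1}l\,c_lc_{-l})(1+O(e^{-ck}))$. Here $c_{\pm2l}=\pm(-\lambda)^l/2l$ and the other coefficients vanish. Therefore

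$$D_I=\sqrt{1-\lambda^2}+O(e^{-ck}), \tag{13}$$

and (2) follows.

*c. The critical identity.* By the matrix determinant lemma, $D_I[1-2X_I(z,z)]$ is the minor $\tilde D_I$ obtained by reversing the sign of $b$ at the single point $z$. Eq. (10) then gives $(-1)^LF_1=\operatorname{Re}\tilde D_I$, with the sign reversed at $z=e^{ip}$. Representations of this kind were used for two-point functions in Ref. [7].

Label the roots of unity by $z^4=e^{2\pi ik/N}$ with $-L\le k\le L$. At $\lambda=1$ we have $b=e^{-i\pi k/N}$, and the ground states correspond to $k=\pm L$. Reversing the sign at $k=L$ is the same as using this formula on the range $-L-1\le k\le L-1$. The new symbol is therefore

$$\tilde b(z)=e^{i\pi/N}\,b(\kappa z),\qquad \kappa^N=1,\quad\kappa^4=e^{2\pi i/N}.$$

The rotation $z\to\kappa z$ conjugates $G$ by a diagonal unitary matrix, which leaves principal minors unchanged. Hence $\tilde D_I=e^{i\pi L/N}D_I$ and

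$$(-1)^LF_1=m_N\cos\frac{\pi L}{N}=m_N\sin\frac{\pi}{2N}.$$

For the $n$-cluster chain one replaces $z^4$ by $z^{n+2}$ here and in paragraph *a*.

*d. The critical determinant.* At $\lambda=1$ we have $b=\tau z^{-2}$, with $\tau=\operatorname{sign}\operatorname{Re}z^2$. Up to a sign, $D_I$ is the determinant of the $N\times N$ matrix with columns $e_j$ for $j\in J$ and $Ge_j$ for $j\in I$. In the Fourier basis, with $x=\tau z$, these columns are $x^l/\sqrt N$ for $l=-1,0,\dots,N-3$ and $l=N-1$. This generalized Vandermonde determinant gives

$$m_N=N^{-N/2}\,\Big|\sum_kx_k\Big|\prod_{k<l}|x_k-x_l| .$$

Now label the roots as $z_k=\omega^k$, with $\omega=-e^{i\pi/N}$. Then $\tau_k=\operatorname{sign}\cos(2\pi k/N)$ is constant on two arcs of lengths $L$ and $L+1$. A geometric sum gives $|\sum_k x_k|=|1-\omega^L|/\cos(\pi/2N)$.

If all signs were equal, the product over pairs would be $N^{N/2}$. For each $1\le l\le L$, exactly $2l$ pairs $(k,k+l)$ have opposite signs. Each of them changes the product by the factor $|1+\omega^l|/|1-\omega^l|$. Thus

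$$m_N=\frac{|1-\omega^L|}{\cos(\pi/2N)}\prod_{l=1}^L\Big(\tan\frac{\pi l}{2N}\Big)^{2l(-1)^{l+1}}. \tag{14}$$

The prefactor is $\sqrt2+O(1/N)$. To evaluate the product, write

$$2t\log\tan\frac{\pi t}{2N}=2t\log\frac{\pi t}{2N}+h(t).$$

On $[0,N/2]$ the function $h$ is smooth, with $h(0)=h'(0)=0$, $h''=O(N^{-1})$ and $h'''=O(N^{-2})$. Then

$$\begin{aligned}
\sum_{l=1}^L(-1)^{l+1}h(l)&=\tfrac12(-1)^{L+1}h(N/2)+O(N^{-1}),\\
\sum_{l=1}^L(-1)^{l+1}l&=(-1)^{L+1}\tfrac N4+\tfrac14,\\
\sum_{l=1}^L(-1)^{l+1}l\log l&=(-1)^{L+1}\tfrac N4\log\tfrac N2+\tfrac13\log2+3\zeta'(-1)+O(N^{-1}).
\end{aligned}$$

The first line follows by replacing $h(l)$ with $\frac12[h(l-\frac12)+h(l+\frac12)]$ and telescoping. The third follows from the Glaisher-Kinkelin expansion of $\sum l\log l$.

The terms proportional to $(-1)^{L+1}$ add up to a multiple of $\log\tan(\pi/4)=0$. The logarithm of the product in (14) is therefore

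$$\tfrac12\log\frac{\pi}{2N}+\tfrac23\log2+6\zeta'(-1)+O(1/N),$$

which completes the proof of Theorem 1. ∎

### C. The selection rule

We write $O(l^{-\infty})$ for a bound that decays faster than any power of $l$, uniformly in $N$. A bounded operator is *quasi-local at $j$* if, for every $l$, it is within $O(l^{-\infty})$ in norm of an operator supported within distance $l$ of $j$. Taking normalized partial traces as approximants preserves parities and reality.

We use quasi-adiabatic continuation [14]. Choose a real, even, rapidly decaying $w$ with $\int w=1$, whose Fourier transform vanishes at frequencies of modulus at least $\gamma$. Let $\tilde w$ be the odd function equal to $\int_t^\infty w$ for $t>0$. Define

$$\overline Z=\int w(t)\,e^{itH}Ze^{-itH}dt,\qquad \Gamma(s)=\int\tilde w(t)\,e^{itH(s)}\,\partial_sH\,e^{-itH(s)}dt,$$

and let $\partial_sU=i\Gamma U$ with $U(0)=1$. Primes denote the same objects built from $H'$. The following facts are standard [14]. The first two follow from Lieb-Robinson bounds and need no gap.

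1. $\Gamma=\sum_j\Gamma_j$ with $\Gamma_j$ quasi-local at $j$. If $Z$ is quasi-local at $j$, so are $\overline Z$, $U^\dagger ZU$ and $UZU^\dagger$.
2. If $j$ is at distance $l$ from the seam, the primed and unprimed versions of these operators differ by $O(l^{-\infty})$.
3. If a group of levels is separated from the others by at least $\gamma$ along the path, the flow transports its projector, and every $\overline Z$ commutes with that projector.

An integration by parts gives

$$\partial_s(U^\dagger HU)=U^\dagger\,\overline{\partial_sH}\,U. \tag{15}$$

Both $U$ and $U'$ commute with the parities, and $U$ commutes with translations.

Let $n_j=(1+\sigma^x_j\sigma^x_{j+1})/2$ and $\hat n=\sum_jn_j$. The kink number $\hat n$ is odd, so $\hat n\ge1$. Its twisted version $\hat n'$ is even and vanishes exactly on two Néel states $|\nu_\pm\rangle$. A comparison between frustrated and twisted odd rings also appears in Ref. [8].

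**Lemma.** *Put the seam opposite to $j$. Let $y$ be Hermitian and quasi-local at $j$, with $\|y|\nu_\pm\rangle\|=O(N^{-\infty})$. Then*

$$\pm y\le\rho_j:=\sum_{|k-j|\le N/3}c_{|k-j|}\,n_k+O(N^{-\infty}), \tag{16}$$

*where the $c_l\ge0$ are summable and independent of $N$.*

*Proof.* Let $Q_l$ project on the configurations without kinks in $[j-l,j+l]$, with $Q_0=1$, and let $l_*=\lfloor N/3\rfloor$. On that interval $Q_l$ has rank two, and its range is spanned by the restrictions of $|\nu_\pm\rangle$. Replacing $y$ by its approximant on the interval shows that $\|yQ_l\|\le\mu_l$ for $l\le l_*$, with $\mu_l=O(l^{-\infty})$ nonincreasing.

Set $E_l=Q_l-Q_{l+1}$ for $l<l_*$ and $E_{l_*}=Q_{l_*}$. These projectors sum to one, and

$$\|E_lyE_k\|\le\mu_{\max(l,k)}\le\sqrt{\mu_l\mu_k}.$$

By the Cauchy-Schwarz inequality,

$$|\langle\chi|y|\chi\rangle|\le\Big(\sum_l\sqrt{\mu_l}\Big)\sum_l\sqrt{\mu_l}\,\langle\chi|E_l|\chi\rangle .$$

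For $l<l_*$, the projector $E_l$ is bounded by the sum of the $n_k$ in $[j-l-1,j+l+1]$. The term $l=l_*$ is $O(N^{-\infty})$. ∎

*Proof of Theorem 2.* We first bound the number of kinks. By fact 3, the operator $U'\hat n'U'^\dagger$ annihilates the ground doublet of $H'$, whose energy we call $E'$. Apply (S) with $y=-U'\hat n'U'^\dagger$. The doublet remains an eigenspace with energy $E'$ and the gap stays open, so it remains the lowest level. Hence

$$H'-E'\ge t_0\,U'\hat n'U'^\dagger .$$

The norm $\|H-H'\|$ is bounded, and so is $\|U\hat nU^\dagger-U'\hat n'U'^\dagger\|$ by fact 2. For every normalized ground state $\psi$ of $H$, the dressed state $\tilde\psi=U^\dagger\psi$ therefore satisfies

$$\langle\tilde\psi|\hat n|\tilde\psi\rangle\le C. \tag{17}$$

This is the only use of (S). If $\psi$ has definite momentum, it gives $\langle\tilde\psi|n_k|\tilde\psi\rangle\le C/N$ for every $k$.

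It suffices to treat a Pauli string $K$, located at a site $j$ opposite to the seam. Since $\psi$ and $\psi'$ have the same energy,

$$\langle\psi|K|\psi'\rangle=\langle\tilde\psi|\tilde K|\tilde\psi'\rangle,\qquad\tilde K=U^\dagger\overline KU .$$

By fact 3, the primed version of $\tilde K$ preserves the span of $|\nu_\pm\rangle$. By fact 2, so does $\tilde K$ up to $O(N^{-\infty})$. A quasi-local operator connects the two Néel states only at order $O(N^{-\infty})$. Thus $\tilde K|\nu_\pm\rangle=a_\pm|\nu_\pm\rangle+O(N^{-\infty})$, with $a_\pm$ real and bounded.

The string $K$ anticommutes with $\Pi^y$ or $\Pi^z$, and both exchange the Néel states. Hence $a_-=-a_+$. Choose the labels so that $\sigma^x_j|\nu_\pm\rangle=\pm|\nu_\pm\rangle$. The Lemma then applies to $y=\tilde K-a_+\sigma^x_j$ and gives

$$|\langle\tilde\psi|y|\tilde\psi'\rangle|\le\langle\rho_j\rangle_{\tilde\psi}^{1/2}\,\langle\rho_j\rangle_{\tilde\psi'}^{1/2}=O(1/N).$$

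It remains to bound the matrix element of $\sigma^x_j$. Translation invariance and the identity $\sigma^x_j+\sigma^x_{j+1}=2n_j\sigma^x_jn_j$ give

$$\big|1+e^{i(p-q)}\big|\;|\langle\tilde\psi|\sigma^x_j|\tilde\psi'\rangle|\le2C/N .$$

This proves (5). ∎

If $K$ commutes with all parities, then $a_-=a_+$ and the Lemma applies to $\tilde K-a_+$. For $K$ at any site we obtain

$$\langle\psi|K|\psi'\rangle=a_+\langle\psi|\psi'\rangle+O(1/N). \tag{18}$$

### D. Effects of the interactions

We now prove Theorem 3 for $0<\phi<\pi/4$. Take $\gamma=\Delta/2$. Follow the path that first raises the angle from $0$ to $\phi$, with flow $U_0$, and then turns on $g$, with flow $U_1$. Thus $U=U_1U_0$.

*a. The solvable part of the path.* On the two sectors described by $H_f$, the flows $U_0$ and $U_0'$ are restrictions of one unitary with a quadratic generator. By fact 3 it maps vacuum to vacuum, and hence fermion number to fermion number. At $\phi=0$ the fermion number is $\hat n$ or $\hat n'$. With $\tilde H_0=U_0^\dagger H_\phi U_0-E'_0$, and similarly for primes, eq. (9) gives

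$$\tilde H_0\ge\Delta\hat n,\qquad\tilde H_0'\ge\Delta\hat n'. \tag{19}$$

These extend to the other sectors by applying $\Pi^x$.

*b. A relative bound.* This step adapts the continuity argument of Ref. [15]. Let $H(g)=H_\phi+gV$ with $V=\sum_jV_j$. Let $E'(g)$ be the ground energy of $H'(g)$, and set

$$\tilde H=U^\dagger H(g)U-E'(g),\qquad \tilde H'=U'^\dagger H'(g)U'-E'(g).$$

Suppose that the gap of the twisted chain is at least $\gamma$ for all couplings between $0$ and $g$. Then $U'^\dagger\overline{V'_j}U'$ preserves the span of $|\nu_\pm\rangle$. It also commutes with the parities, which act irreducibly on that span. It therefore acts there as a number $\theta_j$, and $\sum_j\theta_j=\partial_gE'$ by (15).

After moving the seam opposite to $j$, the Lemma applies to $U'^\dagger\overline{V'_j}U'-\theta_j$. By fact 2 it also applies to $U^\dagger\overline{V_j}U-\theta_j$. Summing over $j$ and integrating (15), we find

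$$\pm(\tilde H'-\tilde H'_0)\le C|g|\big(\hat n'+O(N^{-\infty})\big),\qquad\pm(\tilde H-\tilde H_0)\le C|g|\,\hat n. \tag{20}$$

In the second inequality the error was absorbed using $\hat n\ge1$. The constant depends only on $\phi$ and $V$.

By (19) and (20), the gap of $H'(g)$ is at least $2(\Delta-C|g|)-o(1)$. This exceeds $\Delta=2\gamma$ for $|g|\le g_0$ small and $N$ large. The gap is continuous in $g$, so it never reaches $\gamma$ on this interval. Thus (G) and (20) hold for all $|g|\le g_0$. With $\eta=C|g|/\Delta$ we obtain

$$(1-\eta)\tilde H_0\le\tilde H\le(1+\eta)\tilde H_0. \tag{21}$$

In a ground state this gives $(1-\eta)\Delta\langle\hat n\rangle\le(1+\eta)\varepsilon_{\min}$, which is (17). Hence (5) and (18) hold, uniformly in $g$.

*c. The ground state momenta.* Set $\varepsilon_*=\min(2\Delta,\varepsilon_{\pi/3})$, which is larger than $\Delta$. Call a momentum $q$ *low* if $\varepsilon_q\le\varepsilon_*$. A low momentum has $\cos4q\le-1/2$, and hence $|\cos q|\ge1/2$. Reduce $g_0$ so that, for large $N$,

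$$\eta<1/5,\qquad(1+\eta)\varepsilon_{\min}<(1-\eta)\varepsilon_* .$$

We apply the min-max principle to (21) in each sector with $\Pi^z=-1$ and momentum $q$. In such a sector $\tilde H_0$ has one level at $\varepsilon_q$, and all its other levels are at least $3\Delta$. It follows that only low momenta can be ground state momenta. Moreover $2(1+\eta)<3(1-\eta)$, so the lowest level $E_q(g)$ of a low sector is simple for all $|g|\le g_0$. It is therefore real analytic on that closed interval.

At $g=0$, the equality $E_q=E_{q'}$ requires $\cos4q=\cos4q'$. For odd $N$ this means $q'=\pm q$. For every other pair of low momenta, $E_q-E_{q'}$ is analytic and nonzero at $g=0$, so it has finitely many zeros. Let $\mathcal E_N$ be the union of these zeros.

For $g\notin\mathcal E_N$ the ground space has dimension at most four. Its momenta lie in $\{p,-p\}$ for a single low $p$, so the cosine in (5) is at least $1/2$ in modulus. Theorem 3 now follows from (5) and (18). ∎

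*d. The exceptional couplings.* For $V=\sum_j\sigma^y_j\sigma^y_{j+1}$ the chain stays quadratic, and $M$ multiplies by

$$f(z)=\cos\phi+gz^{-2}+\sin\phi\,z^{-4}.$$

For small $g$, the derivation of (12) and paragraph *b* of Sec. B still apply. They give $u\simeq1/v\simeq(f(1/z)/\cos\phi)^{1/2}$ and a positive limit for $m_N$.

The function $|f|^2$ is a parabola in $\cos2q$, and its minimum moves linearly with $g$. Whenever the minimum lies midway between two consecutive allowed values of $\cos 2q$, there are degenerate ground states with $z/z'=-e^{\pm i\pi/N}$. Eq. (12) then gives $|Y(z,z')|\to2/\pi$, so some ground state has a finite magnetization. This is the incommensurate order of Ref. [3], here recurring at couplings spaced by $O(1/N)$.

### E. String order parameters

*a. The nonvanishing string.* The operator $\mathcal S^x$ is given by (10) with $I=\{1,3,\dots,r-1\}$. The entries of $G$ decay exponentially, and away from the seam they connect only sites at even distance. For a normalized plane wave $\chi_q$, the vector $P_IG(1-P_I)\chi_q$ is thus concentrated at the two ends of $I$ and has norm $O(N^{-1/2})$. Hence

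$$X_I\chi_q=P_I\chi_q+O(N^{-1/2}).$$

For low $p$ we have $\langle\chi_p|P_I|\chi_p\rangle\to1/4$ and $\langle\chi_{-p}|P_I|\chi_p\rangle=O(1/N)$. The string commutes with $\Pi^x$ and $\Pi^z$. By (13), its compression to the span of the free states $|\pm p\rangle$ and $\Pi^x|\pm p\rangle$ is

$$(-1)^{r/2}\,\tfrac12\sqrt{1-\lambda^2}+o(1)$$

times the identity.

Let $\psi$ be an interacting ground state with $g\notin\mathcal E_N$. By (21), the mean of $H_\phi-E'_0$ in $U_1^\dagger\psi$ is at most $\Delta+O(|g|)+o(1)$. The weight of this vector on three or more fermions is then $O(|g|)+o(1)$. Its one-particle part lies in the span above.

Each $\Gamma_j$ is quasi-local and commutes with $\Pi^x$. Only the terms near the two ends contribute to $[\Gamma,\mathcal S^x]$, which is therefore bounded. It follows that $\|U_1^\dagger\mathcal S^xU_1-\mathcal S^x\|=O(|g|)$, and (8) is proved.

*b. The vanishing string.* Let $V$ be real. Then $i\Gamma$ and $U$ are real, because $\tilde w$ is odd. By the argument just given,

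$$\mathcal S^x\Gamma\mathcal S^x-\Gamma=\delta_1+\delta_2,$$

with $\delta_1$ and $\delta_2$ quasi-local at the left and right ends of the string. The unitary $\Omega=U^\dagger\mathcal S^xU\mathcal S^x$ obeys $\partial_s\Omega=iU^\dagger(\delta_1+\delta_2)U\,\Omega$. Hence $\Omega=\Omega_1\Omega_2+O(N^{-\infty})$. The two factors are real unitaries, quasi-local at the respective ends, that commute with the parities.

Take $a_1\in\{1,\sigma^y_0\sigma^y_1\}$ and $a_2\in\{1,\sigma^y_r\sigma^y_{r+1}\}$, and set $Z_i=U^\dagger a_iU\,\Omega_i$. Then

$$U^\dagger a_1a_2\,\mathcal S^x\,U=Z_1Z_2\,\mathcal S^x+O(N^{-\infty}).$$

Let $Q^{(i)}$ project on the absence of kinks within distance $\sqrt N$ of the end $i$. The operator $Z_i$ is quasi-local and commutes with $\Pi^z$, so

$$Q^{(i)}Z_iQ^{(i)}=c_i(a_i)\,Q^{(i)}+O(N^{-\infty}),$$

with $c_i$ real and $|c_i|\le1$.

The state $\tilde\psi$ contains at most two momenta, so (17) gives $\|(1-Q^{(i)})\tilde\psi\|=O(N^{-1/4})$. The $Q^{(i)}$ also commute with $\mathcal S^x$. Therefore

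$$\langle\psi|a_1a_2\,\mathcal S^x|\psi\rangle=c_1(a_1)\,c_2(a_2)\,\langle\tilde\psi|\mathcal S^x|\tilde\psi\rangle+O(N^{-1/4}). \tag{22}$$

For $a_1=a_2=1$, eq. (8) shows that $c_2(1)\langle\tilde\psi|\mathcal S^x|\tilde\psi\rangle$ is bounded away from zero.

For $a_1=\sigma^y_0\sigma^y_1$ and $a_2=1$, the operator on the left of (22) is anti-Hermitian. Its expectation value is imaginary, while the main term on the right is real. Hence $c_1(\sigma^y_0\sigma^y_1)=O(N^{-1/4})$.

Using (22) once more, with both ends decorated, gives $\langle\mathcal S^O\rangle=O(N^{-1/4})$. Conjugation by $\mathcal W$ yields the statements for $\phi>\pi/4$ and completes the proof of Theorem 4. ∎
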